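\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{quest}[subsection]{Question}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}

\DeclareMathOperator{\Pic}{Pic}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\Or}{\mathrm O}

\title{Cremona special sets and nodal cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of points in projective space is Cremona special if it has a finite orbit under Coble's Cremona action of an infinite Coxeter group. We show that the twelve nodes of certain cubic fourfolds form a Cremona special set in $\PP^5$. These sets depend on eight parameters, and the Coxeter group of type $T_{2,6,6}$ acts on them through the finite orthogonal group $\Or^-_{10}(\F_2)$.

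As a consequence we obtain Cremona special sets of ten and eleven points in $\PP^4$, of eleven points in $\PP^5$, and of non-affine type in products of projective spaces. Together with the planar classification of Cantat and Dolgachev, this decides whether $\PP^n$ contains a Cremona special set of $m$ points for all but seven pairs $(n,m)$.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Introduction}

The ground field is $\C$ throughout.

Take $m$ points in $\PP^n$, choose $n+1$ of them, and move the others by the standard Cremona transformation based at the chosen ones. When $m$ is large, repeating this operation usually produces infinitely many projectively inequivalent sets. Coble \cite{Coble-book} studied the exceptional sets for which it produces only finitely many. The first problem about these sets is to find the pairs $(n,m)$ for which they exist. In this paper we construct them beyond the range of Coble's examples.

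{\textbf{\sffamily{Main objects.}}}
Let $T_{p,q,r}$ be the tree with three arms containing $p$, $q$ and $r$ vertices, where the central vertex is counted in each arm. Permutations and the standard Cremona transformation generate a birational action of the Coxeter group
$$
W_{n,m}:=W(T_{2,n+1,m-n-1})
$$
on ordered sets of $m$ points in $\PP^n$, taken up to projective equivalence. A set is \emph{Cremona special} if $W_{n,m}$ is infinite, the set stays in linearly general position under every sequence of generators, and its orbit is finite. Mukai \cite{Mukai} extended the action to all the groups $W(T_{p,q,r})$, which act on sets of $q+r$ points in $(\PP^{q-1})^{p-1}$.

{\textbf{\sffamily{Earlier work.}}}
For the affine diagrams $T_{2,3,6}$ and $T_{2,4,4}$, examples are given by the base points of Halphen pencils and of nets of quadrics. Coble \cite{Coble-nodes} found two non-affine examples: the ten nodes of a rational plane sextic, of type $T_{2,3,7}$, and the ten nodes of a quartic symmetroid, of type $T_{2,4,6}$. Modern accounts are in \cite{DO,Dolgachev-reflection}.

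Cantat and Dolgachev \cite{CD} proved that the Halphen and Coble sets are the only examples in the complex plane. They point out that their methods do not extend to higher dimension \cite[Remark 1.1(c)]{CD}. Dolgachev \cite{Dolgachev-products} raised the problem of finding and classifying such sets in higher dimension and in products. As far as we know, all previously known non-affine examples over $\C$ come from Coble's two by association and by passing to subsets.

{\textbf{\sffamily{Main results.}}}
Precise statements are given in Sections \ref{s-orbits} and \ref{s-applications}.

\medskip
\noindent
\emph{Twelve points in $\PP^5$.}
We construct cubic fourfolds with twelve nodes, depending on eight parameters, whose nodes form a Cremona special set. There is a surjection
$$
\rho\colon W(T_{2,6,6})\longrightarrow \Or^-_{10}(\F_2)
$$
whose kernel fixes all these sets. For a very general one the kernel is the whole stabiliser; see Theorem \ref{t-twelve}.

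The target of $\rho$ is the group $Y_{551}$ of \cite{Atlas}. Dolgachev \cite{Dolgachev-reflection} asked whether the presentations of finite groups by $Y$-shaped diagrams can be interpreted through the Cremona action on special point sets. Theorem \ref{t-twelve} gives such an interpretation for this diagram.

\medskip
\noindent
\emph{Projective spaces.}
Theorem \ref{t-projective} shows that Cremona special sets of $m$ points in $\PP^n$ exist in the following cases, of which the ones in bold are new.
$$
\begin{array}{c|c|c|c|c|c}
n&2&3&4&5&6\\ \hline
m&9,\ 10&8,\ 9,\ 10&9,\ \mathbf{10},\ \mathbf{11}&9,\ 10,\ \mathbf{11},\ \mathbf{12}&10
\end{array}
$$
The result of \cite{CD} excludes all other pairs except seven, which we do not decide. The table is complete if and only if there is no Cremona special set of eleven points in $\PP^3$.

\medskip
\noindent
\emph{Products.}
If $W(T_{p,q,r})$ is infinite and
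$$
q\le 5,\qquad p+r\le 8,
$$
then $(\PP^{q-1})^{p-1}$ contains a Cremona special set of $q+r$ points; see Theorem \ref{t-products}. This covers the non-affine diagrams
$$
T_{3,3,4},\quad T_{3,3,5},\quad T_{3,4,4},\quad T_{3,4,5},\quad T_{3,5,5},\quad T_{4,4,4},\quad T_{4,5,4}.
$$

{\textbf{\sffamily{Method.}}}
The lines through a node of a cubic fourfold are parametrised by a sextic K3 surface; see \cite[\S4.2]{Hassett}. We choose its Picard lattice so that it has eleven nodes and no curves of degree less than six. This forces the nodes of the cubic to be in general position. We then show that every generator of $W_{5,12}$ leaves the K3 surface unchanged and only alters its marking, so finiteness follows from the Torelli theorem. The use of that theorem to realise congruence subgroups by automorphisms is familiar from Enriques surfaces \cite{Barth-Peters,Cossec-Dolgachev}.

{\textbf{\sffamily{Structure of the paper.}}}
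Section 2 fixes the definitions and states the results we quote. Section 3 constructs the K3 surfaces. Section 4 passes to cubic fourfolds and computes the effect of the generators. Section 5 determines the orbits, Section 6 treats other projective spaces and products, and Section 7 lists some open questions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Preliminaries}

\subsection{The Cremona action}

Let $n\ge2$ and $m\ge n+4$. Points $v_0,\dots,v_{m-1}\in\PP^n$ are \emph{in general position} if any $n+1$ of them are linearly independent. We consider such ordered sets up to projective equivalence.

Let $s_i$ exchange $v_i$ and $v_{i+1}$. To define the operation $c$, choose coordinates in which $v_0,\dots,v_n$ are the coordinate points. Keep these points, and move the others by
$$
(x_0:\cdots:x_n)\longmapsto(x_0^{-1}:\cdots:x_n^{-1}).
$$
A set is \emph{Cremona general} if every set obtained from it by a sequence of these operations is in general position. The $s_i$ and $c$ define an action of $W_{n,m}$ on Cremona general sets \cite[Chapter VI]{DO}. In the Coxeter diagram the $s_i$ form a chain, and $c$ is joined to $s_n$.

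We call a set \emph{periodic} if it is Cremona general and has a finite orbit. Thus it is Cremona special if it is periodic and $W_{n,m}$ is infinite.

\begin{lem}[Three operations]\label{l-operations}
Within the range $n\ge2$, $m\ge n+4$, the following operations take periodic sets to periodic sets:
\begin{enumerate}
\item forgetting the last point, which replaces $(n,m)$ by $(n,m-1)$;
\item projecting from the first point, which replaces $(n,m)$ by $(n-1,m-1)$;
\item association, which replaces $(n,m)$ by $(m-n-2,m)$.
\end{enumerate}
\end{lem}

\begin{proof}
It is enough to check that each operation preserves general position, and that each generator acting on the new set is induced by an element of $W_{n,m}$ acting on the old one. This is clear for (1). It holds for (2) because inverting the coordinates commutes with dropping $x_0$.

For (3), write the points as the columns of a matrix. The associated set consists of the columns of a matrix whose rows are a basis of the kernel. This construction commutes with permutations, and it takes $(I\mid Z)$ to $(-Z^t\mid I)$. General position of either set means that all minors of $Z$ are nonzero. The operation $c$ inverts the entries of $Z$. It therefore corresponds to the Cremona transformation of the associated set based at its last $m-n-1$ points, which is conjugate to the generator $c$ of $W_{m-n-2,m}$ by a permutation.
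\end{proof}

\subsection{The plane}\label{ss-plane}

By \cite[Main Theorem and \S1.5]{CD}, there are periodic sets of ten points in $\PP^2$, and there are none of eleven points. We use this only in Theorem \ref{t-projective}.

\subsection{K3 surfaces}

For an even nondegenerate lattice $N$, let $A_N=N^*/N$ be its discriminant group, with its quadratic form $q_N$ taking values in $\mathbb Q/2\Z$. We use the following standard results.

\begin{itemize}
\item[(K1)] Let $N$ and $T$ be even lattices of signatures $(1,11)$ and $(2,8)$ with $q_T\simeq-q_N$. Then they are orthogonal complements of each other in the K3 lattice \cite[\S1.6]{Nikulin}. By surjectivity of the period map \cite{Huybrechts}, a very general point of the eight-dimensional period domain of $T$ gives a projective K3 surface with Picard lattice $N$, whose transcendental lattice has no Hodge isometries other than $\pm1$.

\item[(K2)] Let $S$ be a projective K3 surface. An isometry of $\Pic S$ which acts as $\pm1$ on $A_{\Pic S}$, and takes some ample class to an ample class, is induced by an automorphism of $S$. An automorphism acting as $\pm1$ on the transcendental lattice acts as $\pm1$ on $A_{\Pic S}$. These statements follow from \cite[\S1.6]{Nikulin} and the Torelli theorem \cite{Huybrechts}.

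\item[(K3)] Let $h$ be a nef class on a K3 surface with $h^2=6$, and assume that no curve has $h$-degree $1$ or $2$. Then $|h|$ defines a birational morphism onto a normal complete intersection of a quadric and a cubic in $\PP^4$. It contracts exactly the curves orthogonal to $h$ \cite{Saint-Donat}.
\end{itemize}

We also use that $C^2\ge-2$ for every irreducible curve $C$ on a K3 surface.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Sextic K3 surfaces with eleven nodes}

In this section we define a lattice of rank twelve and study the K3 surfaces having it as Picard lattice.

\subsection{The lattice}\label{ss-lattice}

Let $N_0$ have an orthogonal basis $h,e_1,\dots,e_{11}$ with
$$
h^2=6,\qquad e_i^2=-2.
$$
Put
$$
g=\frac12(h-e_1-\cdots-e_{11}),\qquad N=N_0+\Z g.
$$
Since $g^2=-4$, $g\cdot h=3$ and $g\cdot e_i=1$, the lattice $N$ is even. It consists of the combinations of $h,e_1,\dots,e_{11}$ whose coefficients are all in $\Z$ or all in $\frac12+\Z$.

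The $3$-part of $A_N$ is generated by $h/3$, and $q_N(h/3)=2/3$. The $2$-part of $A_{N_0}$ is $\F_2^{12}$, with orthogonal basis
$$
u_0=h/2,\qquad u_i=e_i/2\quad(1\le i\le11).
$$
All twelve vectors have square $-1/2$ modulo $2$, and $g$ represents their sum. Hence the $2$-part of $A_N$ is
$$
M=\{\text{vectors of even weight in }\F_2^{12}\}/\langle u_0+\cdots+u_{11}\rangle,
$$
with quadratic form equal to half the weight modulo $2$. This form takes the value $1$ on
$$
\binom{12}{2}+\frac12\binom{12}{6}=528=2^9+2^4
$$
vectors. Thus $M$ is the ten-dimensional quadratic space over $\F_2$ of minus type. We write $\Or^-_{10}(\F_2)$ for its full orthogonal group $\Or(M)$.

Since $A_N=M\oplus\Z/3$, an isometry of $N$ acts as $\pm1$ on $A_N$ if and only if it acts trivially on $M$.

\subsection{Isometries attached to the generators}\label{ss-isometries}

To each generator $s$ of $W_{5,12}$ we attach an isometry $\phi_s$ of $N$.
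\begin{itemize}
\item For $1\le i\le10$, the isometry $\phi_{s_i}$ exchanges $e_i$ and $e_{i+1}$.
\item The isometry $\phi_{s_0}$ is the reflection in $h-3e_1$:
$$
h\mapsto2h-3e_1,\qquad e_1\mapsto h-2e_1.
$$
\item The isometry $\phi_c$ is the reflection in $\alpha=h-e_1-\cdots-e_5$:
$$
h\mapsto h+3\alpha,\qquad e_i\mapsto e_i+\alpha\quad(1\le i\le5).
$$
\end{itemize}
In each case the other basis vectors are fixed. These maps preserve $N$, because the $\phi_{s_i}$ fix $g$ and $\phi_c(g)=g-\alpha$.

The $\phi_s$ do not satisfy all the Coxeter relations on $N$, but they do on $M$. Indeed, for $0\le i\le10$ the map $\phi_{s_i}$ exchanges $u_i$ and $u_{i+1}$, so it is the transvection in $u_i+u_{i+1}$. The map $\phi_c$ is the transvection in $u_0+\cdots+u_5$. Two such transvections commute if their vectors are orthogonal, and otherwise their product has order three. We obtain a homomorphism
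$$
\rho\colon W_{5,12}\longrightarrow\Or(M).
$$
Its image contains all permutations of the $u_i$, hence the transvections in all vectors of weight $2$ or $6$. These are all the transvections in $\Or(M)$, and they generate this group \cite[Chapter 11]{Taylor}. So $\rho$ is surjective.

\begin{defn}
A \emph{marked surface} $(S,\mu)$ is a K3 surface $S$ with an isometry $\mu\colon N\to\Pic S$ onto its Picard lattice, such that $\mu(h)$ is nef and all the $\mu(e_i)$ are effective. When $\mu$ is fixed we use it to identify $N$ with $\Pic S$.
\end{defn}

\begin{lem}[Existence]\label{l-existence}
Marked surfaces exist. They include the K3 surfaces given by the very general points of an eight-dimensional period domain.
\end{lem}

\begin{proof}
Let $U$ be the hyperbolic plane, and put
$$
T_1=U\oplus U\oplus E_6(-1),\qquad T=T_1(2).
$$
The $2$-part of $A_T$ is $T_1/2T_1$ with the form $x^2/2$. It is of minus type, since $U/2U$ is of plus type and $E_6/2E_6$ is of minus type. The $3$-part is generated by a vector of $E_6^*$ of norm $4/3$, on which $q_T=-8/3\equiv-2/3$. Hence $q_T\simeq-q_N$, and (K1) gives K3 surfaces $S$ with an isometry $\mu\colon N\to\Pic S$.

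After composing $\mu$ with $\pm1$ and with reflections in $(-2)$-classes, $\mu(h)$ is nef. By Riemann--Roch one of $\pm\mu(e_i)$ is effective. The reflection in $\mu(e_i)$ changes its sign and fixes the other basis vectors, so we can make all the $\mu(e_i)$ effective.
\end{proof}

\begin{prop}[The sextic model]\label{p-sextic}
Let $(S,\mu)$ be a marked surface.
\begin{enumerate}
\item The $e_i$ are the classes of disjoint $(-2)$-curves. Every other irreducible curve has $h$-degree at least $6$.
\item Every member of $|h|$ has the form $C+\sum k_ie_i$, where $C$ is an irreducible curve, $k_i\ge0$ and $\sum k_i^2\le4$.
\item The system $|h|$ maps $S$ birationally onto a complete intersection
$$
\Sigma=\{Q=F=0\}\subset\PP^4
$$
of a smooth quadric and a cubic. The singular points of $\Sigma$ are eleven nodes $o_1,\dots,o_{11}$, the images of the $e_i$. They are in general position.
\end{enumerate}
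\end{prop}

\begin{proof}
(1) All $h$-degrees are divisible by $3$. An irreducible curve of degree $0$ is a $(-2)$-curve, and the only $(-2)$-classes orthogonal to $h$ are the $\pm e_i$. As the $e_i$ are effective and linearly independent, each is the class of an irreducible curve. A class of degree $3$ has the form $\frac12(h-\sum k_ie_i)$ with all $k_i$ odd. Its square is at most $(6-22)/4=-4$, so it is not the class of an irreducible curve.

(2) By (1), a member of $|h|$ has exactly one component $C$ of positive degree, and this component has multiplicity one. The bound follows from
$$
-2\le C^2=6-2\sum k_i^2.
$$

(3) By (1) and (K3), the image is a complete intersection whose singular points are the eleven nodes. If $Q$ were singular it would contain a plane, and then $\Sigma$ would contain a curve of degree at most $3$. This contradicts (1). A hyperplane through five nodes would contradict (2).
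\end{proof}

Part (2) also shows that every member of $|h-2e_i|$ is an irreducible curve. The same holds for $|h-e_i-e_j-e_k-e_l|$ with distinct indices.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Cubic fourfolds with twelve nodes}

In this section we attach twelve points of $\PP^5$ to a marked surface, and show that the generators of $W_{5,12}$ act on these points by changing the marking.

\subsection{The cubic of a marked surface}\label{ss-cubic}

Let $(S,\mu)$ be a marked surface, and write $Q$ and $F$ in coordinates $x_1,\dots,x_5$ on $\PP^4$. Define
$$
V=\{x_0Q+F=0\}\subset\PP^5.
$$
Another choice of the generators $Q,F$ of the ideal of $\Sigma$ changes the equation only by a scalar and a linear substitution in $x_0$.

The point $v_0=(1:0:\cdots:0)$ is a node of $V$, since $Q$ is smooth. Any other point $(x_0:x)$ is singular on $V$ exactly when
$$
Q(x)=0,\qquad x_0\nabla Q(x)+\nabla F(x)=0.
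$$
These equations imply $F(x)=0$ by Euler's formula, so $x$ is a singular point of $\Sigma$. Conversely, over a singular point of $\Sigma$ they have a unique solution $x_0$, because $\nabla Q(x)\ne0$. Thus the singular points of $V$ are $v_0$ and one point $v_i$ over each $o_i$. In particular $V$ is irreducible. We put
$$
\cP(S,\mu)=(v_0,\dots,v_{11}).
$$
By Proposition \ref{p-sextic}, any six of these points which include $v_0$ are linearly independent.

The following observation lets us recognise $V$. Suppose that $x_0Q'+F'$ is an irreducible cubic form, that $Q'\neq0$, and that $Q'$ and $F'$ vanish on $\Sigma$. Then $Q'$ does not divide $F'$, so these two forms generate the ideal of $\Sigma$. Hence $x_0Q'+F'$ defines the cubic of $(S,\mu)$.

\subsection{Projection from two nodes}\label{ss-two-nodes}

Choose coordinates so that also $v_1=(0:1:0:\cdots:0)$. The equation of $V$ becomes
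\begin{equation}\label{e-two-nodes}
f=x_0x_1L+x_0A+x_1B+G,
\end{equation}
where $L,A,B,G$ are forms of degrees $1,2,2,3$ in $x_2,\dots,x_5$. So
$$
Q=x_1L+A,\qquad F=x_1B+G.
$$

\begin{lem}\label{l-forms}
The form $L$ is nonzero and divides neither $A$ nor $B$. No nonzero form of degree at most $3$ in $x_2,\dots,x_5$ vanishes on $\Sigma$.
\end{lem}

\begin{proof}
As $Q$ is smooth, $L\neq0$ and $L\nmid A$. On the smooth quadric, $F$ vanishes to order exactly two at the node $o_1$, whereas a cubic form in $x_2,\dots,x_5$ vanishes there to order at least three. If $B=\ell L$, then $F-\ell Q=G-\ell A$ is such a form, a contradiction.

Now let a cubic form in $x_2,\dots,x_5$ vanish on $\Sigma$, and write it as $aF+\ell Q$. Comparing orders at $o_1$ gives $a=0$. Then $\ell=0$, because $Q$ involves $x_1$. The case of lower degree follows by multiplying by a power of $x_2$.
\end{proof}

\begin{prop}[Permuting the nodes]\label{p-permutation}
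For $0\le i\le10$, the pair $(S,\mu\phi_{s_i})$ is a marked surface, and
$$
\cP(S,\mu\phi_{s_i})=s_i\,\cP(S,\mu).
$$
\end{prop}

\begin{proof}
This is clear for $i\ge1$, so let $i=0$. We use the coordinates of \ref{ss-two-nodes}, and view $x_1,\dots,x_5$ as a basis of $H^0(S,h)$.

Let $\epsilon$ be a section defining the curve $e_1$. For $2\le j\le5$ we have $x_j=\epsilon z_j$ with $z_j\in H^0(S,h-e_1)$, while $x_1$ does not vanish on $e_1$. The equations of $\Sigma$ give
$$
x_1L(z)+\epsilon A(z)=0,\qquad x_1B(z)+\epsilon G(z)=0.
$$
Hence there are sections $\eta\in H^0(S,h-2e_1)$ and $\xi\in H^0(S,2h-3e_1)$ with
\begin{equation}\label{e-factor}
L(z)=\epsilon\eta,\qquad A(z)=-x_1\eta,\qquad B(z)=-\epsilon\xi,\qquad G(z)=x_1\xi.
\end{equation}

The section $\eta$ is nonzero because $L\ne0$. By Proposition \ref{p-sextic}(2), its divisor is an irreducible curve $e_1'$. The class
$$
h'=2h-3e_1=2e_1'+e_1
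$$
satisfies $h'\cdot e_1'=0$ and $h'\cdot e_1=6$, so it is nef. Therefore $(S,\mu\phi_{s_0})$ is a marked surface.

We claim that $\xi,\eta z_2,\dots,\eta z_5$ form a basis of the five-dimensional space $H^0(S,h')$. The last four are independent. If $\xi=\eta\ell(z)$ for a linear form $\ell$, then $B+\ell L$ vanishes on $\Sigma$ by \eqref{e-factor}. This contradicts Lemma \ref{l-forms}, and proves the claim.

So the new sextic model is the image of
$$
(x_0:x_2:\cdots:x_5)=(\xi:\eta z_2:\cdots:\eta z_5).
$$
By \eqref{e-factor}, the forms $x_0L+B$ and $x_0A+G$ vanish on it. Since
$$
f=x_1(x_0L+B)+(x_0A+G),
$$
the observation in \ref{ss-cubic} shows that the cubic of the new marked surface is again $V$, now with $v_1$ as its first node.

It remains to identify the order of the other nodes. The curve $e_1'$ is contracted to $(1:0:\cdots:0)$, which is the projection of $v_0$ from $v_1$. For $j\ge2$ the curve $e_j$ is disjoint from $e_1$ and $e_1'$. So the last four coordinates of its image are nonzero as a vector and proportional to those of $v_j$. The corresponding node of $V$ lies in the plane $\langle v_0,v_1,v_j\rangle$ and is different from $v_0$ and $v_1$. By \ref{ss-cubic} it is $v_j$.
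\end{proof}

\begin{cor}\label{c-general-position}
The twelve points of $\cP(S,\mu)$ are ordinary nodes of $V$, and they are in general position.
\end{cor}

\begin{proof}
By Proposition \ref{p-permutation}, any of the points can be made the first one by changing the marking. Now apply \ref{ss-cubic}.
\end{proof}

\begin{prop}[The Cremona transformation]\label{p-cremona}
The pair $(S,\mu\phi_c)$ is a marked surface, and
$$
\cP(S,\mu\phi_c)=c\,\cP(S,\mu).
$$
\end{prop}

\begin{proof}
By Corollary \ref{c-general-position}, we can take $v_0,\dots,v_5$ to be the coordinate points, and then the other six nodes have no zero coordinate. As $V$ is singular at the coordinate points, its equation $f=x_0Q+F$ involves only square-free monomials. Therefore
$$
f'(y)=y_0\cdots y_5\,f(y_0^{-1},\dots,y_5^{-1})=y_0Q'+F'
$$
is again a cubic form with square-free monomials, where
$$
Q'=y_1\cdots y_5\,F(y_1^{-1},\dots,y_5^{-1}),\qquad
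F'=y_1\cdots y_5\,Q(y_1^{-1},\dots,y_5^{-1}).
$$
Every variable occurs in $f$, because the coordinate points are double points. So no $y_i$ divides $f'$, and $f'$ is irreducible. Also $Q'\ne0$. The cubic $V'=\{f'=0\}$ is singular at the coordinate points and at the images of $v_6,\dots,v_{11}$, that is, at the points of $c\,\cP(S,\mu)$.

We now realise $V'$ on $S$. In the following formulas $i$ and $j$ run from $1$ to $5$. Let $\epsilon_j$ be a section defining $e_j$. Then
$$
x_i=\eta_i\prod_{j\ne i}\epsilon_j,
$$
where, by Proposition \ref{p-sextic}(2), the section $\eta_i$ defines an irreducible curve of class
$$
e_i'=h-\sum_{j\ne i}e_j=\phi_c(e_i).
$$
The class
$$
h'=\phi_c(h)=e_i+\sum_{j\ne i}e_j'
$$
satisfies $h'\cdot e_j'=0$ and $h'\cdot e_i=6$, so it is nef. Thus $(S,\mu\phi_c)$ is a marked surface.

Put
$$
y_i=\epsilon_i\prod_{j\ne i}\eta_j\in H^0(S,h').
$$
The section $y_i$ vanishes identically on $e_j'$ exactly when $j\ne i$. Hence the $y_i$ form a basis, and the new sextic model contracts $e_i'$ to the $i$-th coordinate point. The product $x_iy_i$ is independent of $i$, so
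$$
(y_1:\cdots:y_5)=(x_1^{-1}:\cdots:x_5^{-1}).
$$
It follows that $Q'$ and $F'$ vanish on the new sextic. By \ref{ss-cubic}, the cubic of $(S,\mu\phi_c)$ is $V'$. Finally, for $k\ge6$ the curve $e_k$ is contracted to the point obtained from $o_k$ by inverting its coordinates. So the nodes of $V'$ are ordered as in $c\,\cP(S,\mu)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf The orbit of the twelve nodes}\label{s-orbits}

Finiteness of the orbit will follow from the previous section and (K2). To count parameters and to find the exact stabiliser, we first show that the twelve points determine the marked surface.

\subsection{Recovering the marked surface}

Fix a marked surface $(S,\mu)$, and use the notation of \ref{ss-two-nodes}. Let $\bar v_2,\dots,\bar v_{11}\in\PP^3$ be the projections of $v_2,\dots,v_{11}$ from the line $\langle v_0,v_1\rangle$. Put
$$
R=AB-LG.
$$
The projection of $\Sigma$ from $o_1$ is birational onto its image, since $x_1=-A/L$ on $\Sigma$. The form $R$ vanishes on the image by \eqref{e-factor}. By Lemma \ref{l-forms}, $R\ne0$ and the image lies on no surface of smaller degree. Hence $R$ is irreducible, and the quartic $\{R=0\}$ is birational to $S$.

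\begin{lem}\label{l-quartic}
Every quartic form singular at $\bar v_2,\dots,\bar v_{11}$ is a multiple of $R$.
\end{lem}

\begin{proof}
For $2\le j\le11$ put
$$
\delta_j=3h-3e_1-2e_j-(e_2+\cdots+e_{11}).
$$
Then $\delta_j^2=0$ and $\delta_j\cdot h=18$. We first show that $\delta_j$ is nef. By symmetry we may take $j=2$.

The reflections $\phi_c,\phi_{s_3},\dots,\phi_{s_{10}}$ fix $\delta_2$. Their roots are linearly independent and form the affine diagram $T_{2,3,6}$, so they generate an infinite group. The stabiliser of $h$ in $\Or(N)$ is finite, because $h^\perp$ is negative definite. So the orbit of $h$ under this group contains infinitely many classes $h_k$. They are nef by Propositions \ref{p-permutation} and \ref{p-cremona}, and they satisfy
$$
h_k^2=6,\qquad h_k\cdot\delta_2=18,\qquad h_k\cdot h\longrightarrow\infty.
$$
A subsequence of $h_k/(h_k\cdot h)$ converges to a nef class $y$ with $y^2=y\cdot\delta_2=0$ and $y\cdot h=1$. The Hodge index theorem gives $y=\delta_2/18$. So $\delta_2$ is nef.

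Now take a quartic singular at the ten points which is not a multiple of $R$. Its pullback to $S$ gives an effective divisor in the nonzero class
$$
D=4(h-e_1)-2(e_2+\cdots+e_{11}).
$$
We have $D\cdot\delta_j=0$ for every $j$. As the $\delta_j$ are nef, each irreducible component $C$ of this divisor is orthogonal to all of them. This forces
$$
C=ah-(3a-4b)e_1-b(e_2+\cdots+e_{11}),
$$
where $a,b$ are both in $\Z$ or both in $\frac12+\Z$, and are not both zero. In either case
$$
C^2=-12(a-2b)^2-4b^2\le-4,
$$
which is impossible.
\end{proof}

\begin{prop}\label{p-unique}
The cubic $V$ is the only cubic singular at the points of $\cP(S,\mu)$. Consequently, $\cP(S,\mu)$ determines $(S,\mu)$ up to isomorphism.
\end{prop}

\begin{proof}
Let $f^*$ be a cubic form singular at the twelve points. Write it as in \eqref{e-two-nodes}, with coefficients $L^*,A^*,B^*,G^*$. Let $L_t,A_t,B_t,G_t$ be the coefficients of $f_t=f+tf^*$, and put $R_t=A_tB_t-L_tG_t$. The identity
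$$
R_t=\frac{\partial f_t}{\partial x_0}\,\frac{\partial f_t}{\partial x_1}-L_tf_t
$$
shows that $R_t$ is singular at the $\bar v_j$. By Lemma \ref{l-quartic}, $R_t=\lambda(t)R$ for a polynomial $\lambda$ with $\lambda(0)=1$.

Suppose that $L^*$ is not a multiple of $L$. A general point of $\{R=0\}$ then lies on a plane $\{L_t=0\}$ with $\lambda(t)\ne0$. On this plane the quartic is given by $A_tB_t=0$. So the quartic is covered by lines and conics. This is impossible, as it is birational to a K3 surface.

After subtracting a multiple of $f$ from $f^*$, we may therefore assume that $L^*=0$. The identity above, applied to $f^*$, shows that $A^*B^*$ is a multiple of the irreducible form $R$. So $A^*=0$ or $B^*=0$. Then $f^*$ does not involve one of $x_0,x_1$. It is a cubic form on $\PP^4$, singular at the eleven points obtained by projecting $\cP(S,\mu)$ from $v_0$ or from $v_1$.

Take the projections of the other five points among $v_0,\dots,v_5$ as coordinate points of this $\PP^4$. Then $f^*$ involves only square-free monomials, so its Cremona transform is a quadratic form. This form is singular at the transforms of the remaining six points. These span $\PP^4$, since $c\,\cP(S,\mu)$ is in general position by Proposition \ref{p-cremona} and Corollary \ref{c-general-position}. Hence $f^*=0$, which proves uniqueness.

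The cubic with its ordered nodes determines $\Sigma$ with its ordered nodes. This in turn determines $S$ and the classes $h,e_1,\dots,e_{11}$, hence the marking.
\end{proof}

\begin{thm}[Twelve points in $\PP^5$]\label{t-twelve}
For every marked surface $(S,\mu)$, the set $\cP(S,\mu)$ of nodes of its cubic fourfold is Cremona special, and is fixed by the kernel of the surjection
$$
\rho\colon W_{5,12}=W(T_{2,6,6})\longrightarrow\Or^-_{10}(\F_2).
$$
These sets depend on eight parameters. If $S$ is very general as in Lemma \ref{l-existence}, then the stabiliser of $\cP(S,\mu)$ equals $\ker\rho$, so its orbit has exactly
$$
|\Or^-_{10}(\F_2)|=2^{21}\cdot3^6\cdot5^2\cdot7\cdot11\cdot17
$$
elements.
\end{thm}

\begin{proof}
Let $w=t_k\cdots t_1$ be a word in the generators, and put $\phi=\phi_{t_1}\cdots\phi_{t_k}$. Applying Propositions \ref{p-permutation} and \ref{p-cremona} repeatedly, we see that $(S,\mu\phi)$ is a marked surface and
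$$
w\,\cP(S,\mu)=\cP(S,\mu\phi).
$$
By Corollary \ref{c-general-position}, the set $\cP(S,\mu)$ is Cremona general.

The isometry $\phi$ acts on $M$ as $\rho(w)^{-1}$. Suppose that $\rho(w)=1$. Then $\phi$ acts as $\pm1$ on $A_N$ by \ref{ss-lattice}. For $d\gg0$, both $\mu$ and $\mu\phi$ take
$$
dh-e_1-\cdots-e_{11}
$$
to an ample class, by Proposition \ref{p-sextic}. By (K2), the isometry $\mu\phi\mu^{-1}$ is induced by an automorphism of $S$. So $(S,\mu)$ and $(S,\mu\phi)$ are isomorphic, and $w$ fixes $\cP(S,\mu)$. Since $\ker\rho$ has finite index in the infinite group $W_{5,12}$, the set is Cremona special.

The number of parameters follows from Lemma \ref{l-existence} and Proposition \ref{p-unique}.

Finally, let $S$ be very general, and suppose that $w$ fixes $\cP(S,\mu)$. By Proposition \ref{p-unique}, the isometry $\mu\phi\mu^{-1}$ is induced by an automorphism of $S$. This automorphism acts as $\pm1$ on the transcendental lattice by (K1), hence as $\pm1$ on the discriminant group by (K2). Therefore $\rho(w)=1$.
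\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Projective spaces and their products}\label{s-applications}

In this section we derive further Cremona special sets from the twelve nodes by projection.

\subsection{Projective spaces}\label{ss-projective}

Project $\cP(S,\mu)$ from $5-n$ of its points, and then forget some of the others. By Theorem \ref{t-twelve} and Lemma \ref{l-operations}, this gives a periodic set of $m$ points in $\PP^n$ whenever
$$
2\le n\le5,\qquad n+4\le m\le n+7.
$$

\begin{thm}[Existence in $\PP^n$]\label{t-projective}
Assume that $W_{n,m}$ is infinite, and put $a=n+1$ and $b=m-n-1$.
\begin{enumerate}
\item If $a,b\le6$, or if $\{a,b\}=\{3,7\}$, then $\PP^n$ contains a Cremona special set of $m$ points.
\item If $\max\{a,b\}\ge8$, then it does not.
\item The remaining pairs $(n,m)$ are
$$
(3,11),\ (4,12),\ (5,13),\ (6,11),\ (6,12),\ (6,13),\ (6,14).
$$
A Cremona special set for any of them yields one for $(3,11)$.
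\end{enumerate}
\end{thm}

\begin{proof}
The group is infinite exactly when $1/a+1/b\le1/2$, so $a,b\ge3$. The three operations of Lemma \ref{l-operations} respectively decrease $b$, decrease $a$, and exchange $a$ and $b$.

In (1), the case $a,b\le6$ is \ref{ss-projective}. The other case follows from \ref{ss-plane} and association. In (2), the operations would give a periodic set with $(a,b)=(3,8)$. This is a set of eleven points in the plane, contrary to \ref{ss-plane}. In the remaining cases $\max\{a,b\}=7$ and $\min\{a,b\}\ge4$, and the operations lead to $(a,b)=(4,7)$.
\end{proof}

\subsection{Products}

Let $p,q,r\ge2$. We recall the action of $W(T_{p,q,r})$ from \cite{Mukai,Dolgachev-products}. Consider ordered sets of $q+r$ points in $(\PP^{q-1})^{p-1}$, up to projective transformations of each factor. Such a set is in general position if its image in every factor is.

The generators are the exchanges of consecutive points, the exchanges of consecutive factors, and one Cremona transformation. To define the last, make the first $q$ points the coordinate points in every factor. Keep them, and move the other points by
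\begin{equation}\label{e-mukai}
\bigl(x^{(1)},x^{(2)},\dots,x^{(p-1)}\bigr)\longmapsto
\Bigl(\frac1{x^{(1)}},\frac{x^{(2)}}{x^{(1)}},\dots,\frac{x^{(p-1)}}{x^{(1)}}\Bigr),
\end{equation}
where the quotients are taken coordinate by coordinate. Cremona general and Cremona special sets are defined as before.

\begin{thm}[Existence in products]\label{t-products}
Assume that $W(T_{p,q,r})$ is infinite, $q\le5$ and $p+r\le8$. Then $(\PP^{q-1})^{p-1}$ contains a Cremona special set of $q+r$ points.
\end{thm}

\begin{proof}
As the group is infinite, $p+r\ge5$. So \ref{ss-projective} gives a periodic set of $p+q+r-1$ points in $\PP^q$. Denote them by
$$
b_1,\dots,b_{p-1},\ a_1,\dots,a_{q+r}.
$$
Let $\pi_j\colon\PP^q\dashrightarrow\PP^{q-1}$ be the projection from $b_j$. The points
$$
\bigl(\pi_1(a_i),\dots,\pi_{p-1}(a_i)\bigr),\qquad 1\le i\le q+r,
$$
are in general position in the product. As in Lemma \ref{l-operations}, it is enough to show that each generator acting on them is induced by the Cremona action on the set in $\PP^q$.

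Exchanges of points are induced by exchanges of the $a_i$, and exchanges of factors by exchanges of the $b_j$. For \eqref{e-mukai}, choose coordinates $x_0,\dots,x_q$ in which $b_1,a_1,\dots,a_q$ are the coordinate points, and invert the coordinates. The projection $\pi_1$ is $(x_1:\cdots:x_q)$, so its coordinates are inverted as required.

For $j\ge2$, write $b_j=(1:\beta_1:\cdots:\beta_q)$, where all $\beta_i\neq0$. The projection $\pi_j$ has coordinates $y_i=x_i-\beta_ix_0$, and takes $a_1,\dots,a_q$ to the coordinate points. After the transformation its coordinates are
$$
\frac1{x_i}-\frac1{\beta_ix_0}=-\frac1{\beta_ix_0}\cdot\frac{y_i}{x_i}.
$$
The factor $-1/x_0$ is common to all coordinates, and the factors $1/\beta_i$ give a diagonal projective transformation. So the result is projectively equivalent to that of \eqref{e-mukai}.
\end{proof}

For instance, there are Cremona special sets of eight points in $\PP^2\times\PP^2$, of ten points in $\PP^4\times\PP^4$, and of nine points in $(\PP^4)^3$.

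%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Questions and future directions}

\subsection{The remaining case}

By Theorem \ref{t-projective}, a negative answer to the following question would complete the solution of the existence problem in projective spaces.

\begin{quest}
Is there a Cremona special set of eleven points in $\PP^3$?
\end{quest}

By Lemma \ref{l-operations} and \cite{CD}, the projection of such a set from any of its points would consist of the ten double points of a rational plane sextic.

\subsection{Classification}

We have constructed Cremona special sets, but have not classified them. In the plane, every Cremona special set gives a member of $|-K|$ or $|-2K|$ on its blowup \cite{CD}. Our cubic fourfolds give members of $|-\frac12K|$ on the blowup of $\PP^5$.

\begin{quest}
Is every Cremona special set of twelve points in $\PP^5$ the set of nodes of a cubic fourfold?
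\end{quest}

\subsection{Larger diagrams}

Dolgachev's question in \cite{Dolgachev-reflection} also concerns the diagrams which present the Monster and the Bimonster, the largest being $T_{6,6,6}$. These lie outside the range of Theorem \ref{t-products}. We do not know whether they admit Cremona special sets over $\C$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
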